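\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The enclosure method for inverse obstacle scattering over a finite time interval without sign or jump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single wave is emitted from a ball and recorded for a finite time, either on the same ball or on a surface around an unknown obstacle. Ikehata's formulae give the distance to the obstacle if its damping coefficient, or its refractive index, stays on one side of $1$ and away from $1$. We remove this assumption. For every Lipschitz obstacle with bounded measurable dissipative boundary coefficients, and for every compactly supported bounded measurable perturbation of the refractive index, the same indicator functions give the distance in the same observation time. The initial data may be any radial function whose center avoids countably many smooth surfaces, and the limit is taken outside a set of finite logarithmic measure. Generic non-radial data work at every position. Examples show that both exceptional sets are necessary and that the exceptional centers can fill a piece of a surface.

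\noindent AMS: 35R30
\end{abstract}

\section{Introduction}

The time domain enclosure method of Ikehata \cite{I1} computes the distance to an unknown obstacle from one wave recorded for a finite time. The record is turned into an {\it indicator function} of a large parameter, and the distance is read off from its exponential rate of decay. In \cite{I2} Ikehata did this for {\it back-scattering data} and for obstacles with a {\it dissipative boundary condition} or a {\it finite refractive index}. In both cases the unknown coefficient must be known in advance to stay on one side of $1$ and away from $1$.

Later work keeps conditions of this kind. Ikehata found the leading term of the indicator function \cite{I3} and treated rough backgrounds \cite{I4}; see the survey \cite{I5}. M. and W. Kawashita relaxed the regularity of the obstacle and allowed several obstacles, each of a definite type \cite{KK1,KK2}. They obtain the distance when the nearest obstacles are all of the same type. The result closest to ours is the main theorem of \cite{KK2}. It allows both types at the same distance, provided that the boundary is $C^4$, the damping coefficient is $C^2$, the nearest points are non-degenerate, and a weighted sum of their reflection coefficients is not zero.

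In this paper we keep the indicator functions and observation times of \cite{I2} and impose no sign, jump or non-degeneracy condition. The formulae of \cite{I2} are then false as they stand. We prove that they hold apart from two small exceptional sets, neither of which can be omitted.

\subsection{Obstacle with a dissipative boundary condition}

Let $D\subset\R^3$ be a nonempty bounded open set with Lipschitz boundary and outward normal $\nu$. Let $\gamma,\beta\in L^\infty(\partial D)$ be real, with $\gamma\ge0$. We call this {\it case} (D) and put $K=\overline D$. Let $B$ be an open ball with $\overline B\cap K=\emptyset$, and let $f\in L^2(B)$ be real and extended by zero. The wave $u$ solves
\begin{equation}\label{eqD}
\begin{cases}
\partial_t^2u-\triangle u=0&\text{in }(\R^3\setminus\overline D)\times\,]0,T[,\\
\partial_\nu u-\gamma\partial_tu-\beta u=0&\text{on }\partial D\times\,]0,T[,\\
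u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f.
\end{cases}
\end{equation}
Let $\Omega\supset K$ be a bounded domain with smooth boundary and connected exterior such that $\overline\Omega\cap\overline B=\emptyset$.

\medskip
{\bf\noindent Inverse Problem I.} With no further knowledge of $D$, $\gamma$ and $\beta$, find $\dist(K,B)$ from $u$ on $B\times\,]0,T[$, or from $u$ on $\partial\Omega\times\,]0,T[$.
\medskip

Put
\[
\Phi_\tau(x)=\frac{e^{-\tau|x|}}{4\pi|x|},\qquad v=v_f=\Phi_\tau*f,\qquad w=\int_0^Te^{-\tau t}u\,dt.
\]
The indicator functions of \cite{I2}, computable from the respective data, are
\[
I_B(\tau)=\int_Bf(w-v)\,dx,\qquad
I_\Omega(\tau)=\int_{\partial\Omega}(w\,\partial_\nu v-v\,\partial_\nu w)\,dS.
\]
Call a set $N\subset[1,\infty[$ {\it thin} if $\int_Nd\tau/\tau<\infty$. We say that {\it the distance formula holds for $(B,f)$} if there is a thin set $N$ such that
\begin{equation}\label{DF}
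\limsup_{\tau\to\infty}\frac1{2\tau}\log|I(\tau)|
=\lim_{\tau\to\infty,\ \tau\notin N}\frac1{2\tau}\log|I(\tau)|=-\dist(K,B)
\end{equation}
in both of the following situations:
\begin{equation}\label{times}
\begin{aligned}
&I=I_B&&\text{and}\quad T>2\dist(K,B);\\
&I=I_\Omega&&\text{and}\quad T>2\dist(K,B)-\dist(\Omega,B).
\end{aligned}
\end{equation}
Theorems 1.1 and 1.2 of \cite{I2} give \eqref{DF} with $N=\emptyset$ if $\partial D$ is smooth, $f$ or $-f$ has a positive lower bound on $B$, and $\operatorname{ess\,sup}\gamma<1$ or $\operatorname{ess\,inf}\gamma>1$.

We call $f$ {\it radial} if it depends only on the distance to the center of $B$ and $\partial B\subset\supp f$. The usual choice $f=\chi_B$ is an example. A radial $f$ may change sign.

\begin{theorem}\label{T1}
In case {\rm(D)} there is a set $\E\subset\R^3\setminus K$, depending only on $(D,\gamma,\beta)$ and contained in a countable union of $C^\infty$ surfaces, with the following property. If the center of $B$ is not in $\E$, then the distance formula holds for $(B,f)$ for every radial $f$.
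\end{theorem}

In particular $\E$ has measure zero, is meagre, and has Hausdorff dimension at most $2$. The theorem includes $\gamma=1$, $\beta=0$. This case is posed as an open problem in \cite[Subsection 4.2]{I2}, and it is shown there that in one space dimension such an obstacle is invisible.

\begin{remark}
One does not need to know $N$, since \eqref{DF} implies
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log\max_{\tau\le s\le2\tau}|I(s)|=-\dist(K,B).
\]
The time required for $I_B$ is optimal: up to time $2\dist(K,B)$ the wave on $B$ coincides with the free wave.
\end{remark}

\subsection{Obstacle with a finite refractive index}

Let $\alpha\in L^\infty(\R^3)$ have a positive lower bound, and assume that the support $K$ of the distribution $m=\alpha-1$ is compact and nonempty. We call this {\it case} (R). The wave now solves
\begin{equation}\label{eqR}
\alpha\partial_t^2u-\triangle u=0\ \text{ in }\R^3\times\,]0,T[,\qquad u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f.
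\end{equation}
All other notation is unchanged.

\medskip
{\bf\noindent Inverse Problem II.} With no further knowledge of $\alpha$, find $\dist(K,B)$ from the same data.
\medskip

In Theorems 1.3 and 1.4 of \cite{I2}, $K$ is the closure of a smooth open set on which $m$ or $-m$ has a positive lower bound.

\begin{theorem}\label{T2}
The conclusion of Theorem \ref{T1} holds in case {\rm(R)}, with $\E$ depending only on $\alpha$.
\end{theorem}

Nothing is assumed about the shape of $K$. The function $m$ may oscillate, or vanish to infinite order, at $\partial K$. This covers a second question of \cite[Subsection 4.2]{I2}, on coefficients without a jump.

For comparison, Rakesh and Uhlmann \cite{RU} prove uniqueness from point source back-scattering data for potentials with angularly controlled difference, and Li and Liu \cite{LL} treat such data for convex obstacles. Their sources lie on a surface, and those problems are different from ours.

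\subsection{General initial data and sharpness}

\begin{theorem}\label{T3}
In both cases let $B$ be any open ball with $\overline B\cap K=\emptyset$.

{\rm(i)} If the center of $B$ is not in $\E$, then for every $f\in L^2(B)$ the distance formula holds for $(B,f+\lambda\chi_B)$ for all $\lambda\in\R$ with at most two exceptions.

{\rm(ii)} Wherever the center is, the distance formula holds for $(B,f)$ for all $f$ outside the zero sets of countably many nonzero continuous quadratic forms on $L^2(B)$. In particular it holds for a residual set of $f$.
\end{theorem}

We shall define $\E$ so that it is exactly the set of centers at which the formula fails for radial $f$. The next result shows that the exceptions in Theorems \ref{T1} and \ref{T2} do occur.

\begin{theorem}\label{T4}
{\rm(i)} Let $D$ be a ball and $p\notin\overline D$. There are Lipschitz functions $\gamma,\beta\ge0$, with $\gamma<1$ except at one point, such that $p\in\E$.

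{\rm(ii)} In case {\rm(R)} there is an $\alpha$ for which $\E$ contains a two-dimensional disc.

{\rm(iii)} In each of the cases {\rm(D)} and {\rm(R)} there are an obstacle and a nonempty open set of centers such that, for $f=\chi_B$ and $T$ as in \eqref{times}, the indicator functions have arbitrarily large zeros. So one cannot take $N=\emptyset$, even for almost every center.
\end{theorem}

\subsection{Construction of the paper}

We do not look for a leading term, since there may be none. Instead we differentiate with respect to the center $p$ and prove that at {\it every} $p$ the derivatives of the echo, taken together, have the correct rate of decay. This forces $\E$ into countably many surfaces.

If all derivatives decayed too fast, so would the mean response of the obstacle to multipoles of degree $l$, uniformly in $l$. This reduction is common to both cases and occupies Subsections 2.1--2.4. In case (D) we reach a contradiction in Subsection 2.5, because for $l\gg\tau$ every obstacle responds like a sound-hard one. This dominance of the gradient term is familiar from Ikehata's probe method \cite{I5}. In case (R), treated in Section 3, the part of the response that is linear in $m$ has no sign. We cancel it exactly against monopoles with other values of $\tau$, and show that the remainder is positive. Section 4 contains the examples and some open problems.

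\section{Proof of Theorem 1.1}

In Subsections 2.1--2.4 both cases are treated together. In case (D) put $U=\R^3\setminus\overline D$ and $\alpha=1$. In case (R) put $U=\R^3$ and omit all integrals over $\partial D$.

\subsection{The weak solution and an expression of the indicator functions}

By the solution of \eqref{eqD} or \eqref{eqR} we mean the usual finite energy solution $u\in C([0,T];H^1(U))\cap C^1([0,T];L^2(U))$. For $\phi\in H^1(U)$ it satisfies
\begin{equation}\label{weak}
\frac d{dt}\Big(\int_U\alpha\,\partial_tu\,\phi\,dx+\int_{\partial D}\gamma u\phi\,dS\Big)+\int_U\nabla u\cdot\nabla\phi\,dx+\int_{\partial D}\beta u\phi\,dS=0.
\end{equation}
For complex $\tau$ put $c=\gamma\tau+\beta$ and
\[
A_\tau(z,\phi)=\int_U(\nabla z\cdot\nabla\phi+\tau^2\alpha z\phi)\,dx+\int_{\partial D}cz\phi\,dS.
\]
In case (D), for $G=D$ and for $G=U$, we have the trace inequality \cite{G}
\begin{equation}\label{trace}
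\int_{\partial D}|z|^2dS\le\varepsilon\int_G|\nabla z|^2dx+\frac C\varepsilon\int_G|z|^2dx,\qquad0<\varepsilon\le1.
\end{equation}
Since $\gamma\ge0$, there is $\tau_0\ge1$ such that on the half-plane $\Pi=\{\re\tau\ge\tau_0\}$
\[
\re\big(\overline\tau A_\tau(z,\overline z)\big)
\ge\re\tau\Big(\int_U(|\nabla z|^2+|\tau|^2\alpha|z|^2)dx+\int_{\partial D}\beta|z|^2dS\Big)\ge C^{-1}\|z\|_{H^1(U)}^2.
\]
Thus, for a bounded functional $\ell$ on $H^1(U)$, the equation $A_\tau(z,\cdot)=\ell$ has a unique solution. It is holomorphic in $\tau$, and $\|z\|_{H^1(U)}\le C|\tau|\|\ell\|$.

Let $v,v'$ solve $(\triangle-\tau^2)v=0$ near $K$. Put
\[
\ell_v(\phi)=\int_{\partial D}(\partial_\nu v-cv)\phi\,dS\ \text{ in case (D)},\qquad
\ell_v(\phi)=-\tau^2\int mv\phi\,dx\ \text{ in case (R)}.
\]
Define the reflected solution $Z_v\in H^1(U)$ by $A_\tau(Z_v,\cdot)=\ell_v$, and a bilinear form by
\begin{equation}\label{form}
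\RR_\tau(v,v')=\ell_v(v'+Z_{v'})=\ell_v(v')+A_\tau(Z_v,Z_{v'}).
\end{equation}
Write $\|v\|_K^2=\int_K(|v|^2+|\nabla v|^2)dx$. Then $\|\ell_v\|\le C|\tau|^2\|v\|_K$; in case (D) this follows by extending $\phi$ into $D$ and using Green's formula. Hence
\begin{equation}\label{bound}
|\RR_\tau(v,v')|\le C|\tau|^5\|v\|_K\|v'\|_K,\qquad\tau\in\Pi.
\end{equation}

The following is a version of the representations in \cite{I2}.

\begin{proposition}\label{P1}
As $\tau\to\infty$,
\[
I_B(\tau)=\RR_\tau(v_f,v_f)+O(\tau^2e^{-\tau T}),\qquad
I_\Omega(\tau)=\RR_\tau(v_f,v_f)+O(\tau^5e^{-\tau(T+\dist(\Omega,B))}).
\]
\end{proposition}

\begin{proof}
Let $v=v_f$. Green's formula gives $A_\tau(v,\phi)=\int f\phi\,dx-\ell_v(\phi)$, so $A_\tau(v+Z_v,\phi)=\int f\phi\,dx$. Taking $\phi=Z_v$, and then using Green's formula outside $\Omega$, we get
\[
\RR_\tau(v,v)=\int_BfZ_v\,dx=\int_{\partial\Omega}(Z_v\partial_\nu v-v\,\partial_\nu Z_v)\,dS.
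\]
By \eqref{weak}, the function $z=w-v-Z_v$ satisfies
\[
A_\tau(z,\phi)=-e^{-\tau T}\Big(\int_U\alpha(\partial_tu(T)+\tau u(T))\phi\,dx+\int_{\partial D}\gamma u(T)\phi\,dS\Big).
\]
So $z=O(\tau^2e^{-\tau T})$ in $H^1(U)$. By interior regularity $z=O(\tau^4e^{-\tau T})$ in $H^2$ near $\partial\Omega$. Finally, $v$ and $\nabla v$ are $O(\tau e^{-\tau\dist(\Omega,B)})$ on $\partial\Omega$.
\end{proof}

\subsection{Arrival times}

Let $\mathcal P$ be the class of holomorphic functions on $\Pi$ which are bounded by $C|\tau|^n$ for some $C$ and $n$. The {\it arrival time} of $F\in\mathcal P$ is
\[
\sigma(F)=-\limsup_{\tau\to+\infty}\tau^{-1}\log|F(\tau)|.
\]
We use the theorem of Ahlfors and Heins \cite{AH} (see also \cite[Chapter 7]{Bo}). It states that if $h\not\equiv-\infty$ is subharmonic and nonpositive in $\re z>0$, then $h(r)/r\to\sup_z h(z)/\re z$ as $r\to+\infty$ outside a thin set. Applied to $h=\log|F(\tau)/(C\tau^n)|$ with $z=\tau-\tau_0$, it gives the following.

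\medskip
(a) If $F\not\equiv0$ and $|F|\le C|\tau|^n$ on $\Pi$, then $\tau^{-1}\log|F(\tau)|\to-\sigma(F)$ outside a thin set. Moreover, {\it with the same $C$ and $n$},
\[
|F(\tau)|\le C|\tau|^ne^{-\sigma(F)(\re\tau-\tau_0)},\qquad\tau\in\Pi.
\]
In particular $\sigma(FG)=\sigma(F)+\sigma(G)$.
\medskip

Together with the Paley--Wiener--Schwartz theorem, (a) yields:

\medskip
(b) $F$ is the Laplace transform of the distribution
\[
\check F(\psi)=\frac1{2\pi i}\int_{\re\tau=\tau_0}F(\tau)\Big(\int e^{\tau t}\psi(t)\,dt\Big)d\tau,\qquad\psi\in C_0^\infty(\R),
\]
and $\sigma(F)=\inf\supp\check F$.
\medskip

By \eqref{bound} the function $F_f(\tau)=\RR_\tau(v_f,v_f)$ belongs to $\mathcal P$, and $\sigma(F_f)\ge2\dist(K,B)$. By (a) and Proposition \ref{P1},
\begin{equation}\label{equiv}
\text{the distance formula holds for }(B,f)\iff\sigma(F_f)=2\dist(K,B).
\end{equation}

For $p\notin K$ put $d(p)=\dist(p,K)$ and
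\[
J(p,\tau)=\RR_\tau\big(\Phi_\tau(\cdot-p),\Phi_\tau(\cdot-p)\big).
\]
This function is smooth in $p$. By \eqref{bound}, each derivative $\partial_p^{\mathbf k}J(p,\cdot)$ belongs to $\mathcal P$, with bounds locally uniform in $p$, and has arrival time at least $2d(p)$. We define
\[
\E=\{p\notin K:\ \sigma(J(p,\cdot))>2d(p)\}.
\]

Let $B$ have center $p$ and radius $\eta$, and let $f=f_0(|x-p|)$ be radial. By the mean value theorem for $\triangle-\tau^2$, outside $\overline B$ we have
\[
v_f=M_f(\tau)\Phi_\tau(\cdot-p),\qquad M_f(\tau)=\frac{2\pi}\tau\int_{-\eta}^\eta rf_0(|r|)e^{\tau r}dr.
\]
Thus $F_f=M_f^2J(p,\cdot)$. Since $\eta\in\supp f_0$, (b) gives $\sigma(\tau e^{-\tau\eta}M_f)=0$. Hence $\sigma(F_f)=\sigma(J(p,\cdot))-2\eta$ by (a). As $\dist(K,B)=d(p)-\eta$, the distance formula holds for $(B,f)$ if and only if $p\notin\E$. It remains to bound the size of $\E$.

\subsection{The exceptional set}

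The main step is the following proposition.

\begin{proposition}\label{P2}
In both cases, for every $p\notin K$,
\[
\inf_{\mathbf k}\sigma\big(\partial_p^{\mathbf k}J(p,\cdot)\big)=2d(p),
\]
where the infimum is over all multi-indices.
\end{proposition}

We first deduce Theorems \ref{T1} and \ref{T2} from it. For rational $t$ and $n\ge1$, let $\E_{t,n}$ be the set of $p$ at which all $p$-derivatives of $J$ of order less than $n$ have arrival time at least $t$, while some derivative of order $n$ has arrival time less than $t$. If $p\in\E$ and $2d(p)<t<\sigma(J(p,\cdot))$, then Proposition \ref{P2} shows that $p\in\E_{t,n}$ for some $n$.

Let $p_0\in\E_{t,n}$. By (b) there are a multi-index $\mathbf k$ of order $n-1$ and a real $\psi\in C_0^\infty(]-\infty,t[)$ such that the real $C^\infty$ function
\[
g(p)=\partial_p^{\mathbf k}\big(\check J(p,\cdot)(\psi)\big)
\]
has $\nabla g(p_0)\ne0$. Again by (b), $g$ vanishes on $\E_{t,n}$. So near $p_0$ the set $\E_{t,n}$ lies in a smooth surface. Countably many such neighbourhoods cover $\E_{t,n}$, and there are countably many pairs $(t,n)$. This proves the assertion about $\E$.

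\subsection{An estimate of the multipole responses from above}

We prove Proposition \ref{P2} by contradiction. Take $p=0$, put $R=d(0)$, and fix $R_1>R$ with $K\subset\{R\le|x|\le R_1\}$. Assume that for some $\delta>0$
\begin{equation}\label{flat}
\sigma\big(\partial_p^{\mathbf k}J(0,\cdot)\big)\ge2R+\delta\quad\text{for all }\mathbf k.
\end{equation}

Let $Y_{l,j}$, $1\le j\le2l+1$, be real spherical harmonics of degree $l$, orthonormal for the probability measure on the sphere, and regarded as functions of $\hat x=x/|x|$. We write $\langle\,\cdot\,\rangle$ for the mean over $j$. With $P_l$ the Legendre polynomial, the addition theorem gives
\begin{equation}\label{add}
\langle Y_{l,j}(x)Y_{l,j}(y)\rangle=P_l(\hat x\cdot\hat y),\qquad
\langle Y_{l,j}^2\rangle=1,\qquad\langle|\nabla Y_{l,j}|^2\rangle=\frac{l(l+1)}{|x|^2}.
\end{equation}
We use the modified spherical Bessel functions
\begin{equation}\label{kl}
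k_l(z)=z^l\Big(-\frac1z\frac d{dz}\Big)^l\frac{e^{-z}}z
=\frac{e^{-z}}z\sum_{i=0}^l\frac{(l+i)!}{i!\,(l-i)!\,(2z)^i}.
\end{equation}
For $\re\tau>0$ the function $k_l(\tau|x|)Y_{l,j}$ is a nonzero $H^1$ solution of $(\triangle-\tau^2)v=0$ in $|x|>R$. Hence $k_l(\tau R)\ne0$, by uniqueness for the Dirichlet problem. Put
\[
\varphi_{l,\tau}(r)=\frac{k_l(\tau r)}{k_l(\tau R)},\qquad
v_{l,j}=\varphi_{l,\tau}(|x|)Y_{l,j},\qquad
S_l(\tau)=\langle\RR_\tau(v_{l,j},v_{l,j})\rangle.
\]
For $l\ge1$ and $z>0$ we have $k_l'=-k_{l-1}-(l+1)k_l/z$ and $0<k_{l-1}\le k_l$. So, for $\tau>0$,
\begin{equation}\label{logder}
\frac{l+1}r\le-\frac{\varphi_{l,\tau}'(r)}{\varphi_{l,\tau}(r)}\le\frac{l+1}r+\tau.
\end{equation}
This is also true for $l=0$.

\begin{lemma}\label{L1}
Under \eqref{flat} there is a constant $C$ such that
\begin{equation}\label{upper}
|S_l(\tau)|\le C(1+l)^2\tau^9e^{-\delta\tau}\qquad\text{for all }l\ge0,\ \tau\ge\tau_0.
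\end{equation}
\end{lemma}

\begin{proof}
The function $G(p,p')=\RR_\tau(\Phi_\tau(\cdot-p),\Phi_\tau(\cdot-p'))$ satisfies $\triangle_pG=\triangle_{p'}G=\tau^2G$. For any function with this property,
\[
\Big(\frac{\triangle}{2\tau^2}-1\Big)\big[G(p,p)\big]=\tau^{-2}(\nabla_p\cdot\nabla_{p'}G)(p,p).
\]
Since $\nabla_p\cdot\nabla_{p'}G$ has the same property, this identity can be iterated.

Let $H_j(x)=|x|^lY_{l,j}(x)$. By \eqref{add},
$\langle H_j(\xi)H_j(\xi')\rangle=|\xi|^l|\xi'|^lP_l(\hat\xi\cdot\hat\xi')$, which is a polynomial in $\xi\cdot\xi'$ and $|\xi|^2|\xi'|^2$. Therefore
\[
\langle H_j(\nabla_p)H_j(\nabla_{p'})\rangle G=\tau^{2l}P_l(\tau^{-2}\nabla_p\cdot\nabla_{p'})G.
\]
Hobson's formula $H_j(\nabla)g(r)=H_j(x)(r^{-1}d/dr)^lg(r)$, $r=|x|$, and \eqref{kl} give
\[
H_j(\nabla_p)\Phi_\tau(x-p)\big|_{p=0}=\frac{\tau^{l+1}}{4\pi}k_l(\tau|x|)Y_{l,j}(x).
\]
Combining these identities, we obtain
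\[
P_l\Big(\frac{\triangle_p}{2\tau^2}-1\Big)J(p,\tau)\Big|_{p=0}=\Big(\frac{\tau k_l(\tau R)}{4\pi}\Big)^2S_l(\tau).
\]
For real $\tau$ we have $\tau k_l(\tau R)\ge e^{-\tau R}/R$. Thus \eqref{flat} implies $\sigma(S_l)\ge\delta$ for each $l$.

To make this uniform in $l$, let $\tau\in\Pi$ and put $\|z\|_\tau^2=\int_{|x|>R}(|\nabla z|^2+|\tau|^2|z|^2)dx$. Let $z=\chi_0(|x|)Y_{l,j}$, where $\chi_0\in C_0^\infty(\R)$ is fixed and $\chi_0(R)=1$. Then $v_{l,j}-z$ vanishes on $|x|=R$. Testing the equation for $v_{l,j}$ with the conjugate of $\tau(v_{l,j}-z)$ and taking real parts gives
\[
\re\tau\,\|v_{l,j}\|_\tau^2\le|\tau|\,\|v_{l,j}\|_\tau\|z\|_\tau.
\]
Hence $\|v_{l,j}\|_K\le C(1+l)|\tau|^2$. By \eqref{bound}, $|S_l(\tau)|\le C(1+l)^2|\tau|^9$ on $\Pi$, with $C$ independent of $l$. Now (a) gives \eqref{upper}.
\end{proof}

\subsection{Case (D). An estimate of $S_l$ from below}

Let $\tau\ge\tau_0$ and $v$ be real. Then $A_\tau(Z_v,Z_v)\ge0$. By \eqref{form}, Green's formula in $D$, and \eqref{trace} with $\varepsilon$ a small multiple of $1/\tau$,
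\[
\RR_\tau(v,v)\ge\int_D(|\nabla v|^2+\tau^2v^2)dx-\int_{\partial D}cv^2dS
\ge\int_D\Big(\frac12|\nabla v|^2-C_0\tau^2v^2\Big)dx.
\]
Using \eqref{add}, we get
\[
S_l(\tau)\ge\Big(\frac{l^2}{2R_1^2}-C_0\tau^2\Big)\int_D\varphi_{l,\tau}(|x|)^2dx.
\]
Fix $\theta\in\,]0,1]$ with $C_0\theta^2\le1/(4R_1^2)$, and take $\tau=\theta l$ with $l$ large. For every $\varepsilon>0$ the set $D_\varepsilon=D\cap\{|x|<R+\varepsilon\}$ is open and nonempty. By \eqref{logder},
\[
S_l(\theta l)\ge\frac{l^2}{4R_1^2}\,|D_\varepsilon|\,e^{-2\varepsilon(1+2/R)l}.
\]
If $2\varepsilon(1+2/R)<\delta\theta$, this contradicts \eqref{upper} as $l\to\infty$. Proposition \ref{P2} in case (D), and with it Theorem \ref{T1}, is proved.

\section{Proof of Theorems 1.2 and 1.3}

In Subsections 3.1--3.4 we consider case (R) and continue to assume \eqref{flat}. All functions are real. We take
\[
\tau=\theta l,\qquad\kappa=2(1+3/R)l,\qquad0<\theta\le\min\{1,1/(4R_1)\},
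\]
where $l$ is large, depending on $\theta$. The constants $C,C_1,C_2$ in Subsections 3.1--3.3 are independent of $\theta$ and $l$.

\subsection{Elimination of the linear term}

For $s>0$ and $g\in H^{-1}(\R^3)$ put
\[
Q_s(g)=\sup_{\phi}\frac{(\int g\phi\,dx)^2}{\int(\alpha\phi^2+s^{-2}|\nabla\phi|^2)dx},\qquad
[g]_s^2=\sup_{\phi}\frac{(\int g\phi\,dx)^2}{\int(\phi^2+s^{-2}|\nabla\phi|^2)dx},
\]
where $0\ne\phi\in H^1(\R^3)$. These are the quadratic forms of $s^2(-\triangle+s^2\alpha)^{-1}$ and $s^2(-\triangle+s^2)^{-1}$. Clearly
\begin{equation}\label{comp}
C^{-1}[g]_s^2\le Q_s(g)\le C[g]_s^2,\qquad[g]_s\ge\frac s\kappa[g]_\kappa\quad\text{if }s\le\kappa.
\end{equation}
Definition \eqref{form} reads
\begin{equation}\label{RQ}
s^{-2}\RR_s(v,v)=-\int mv^2dx+Q_s(mv).
\end{equation}

\begin{lemma}\label{L2}
There is a probability measure $\mu$ on $[\tau,\infty[$ such that
\begin{equation}\label{mix}
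\varphi_{l,\tau}(r)^2=\int\varphi_{0,s}(r)^2d\mu(s),\qquad r>0.
\end{equation}
Moreover, with $\Lambda=[\,l/(2R_1),\,(1+2/R)l\,]$ and $l$ large,
\begin{equation}\label{conc}
\int_\Lambda\varphi_{0,s}(r)^2d\mu(s)\ge\frac12\varphi_{l,\tau}(r)^2,\qquad R\le r\le R_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(r)=r\varphi_{l,\tau}(r)/R$. By \eqref{kl}, $\psi^2$ is $e^{-2\tau r}$ times a polynomial in $1/r$ with positive coefficients. Each power of $1/r$ is the Laplace transform of a positive measure on $[0,\infty[$. Hence $\psi(r)^2=\int e^{-2s(r-R)}d\mu(s)$ for a positive measure $\mu$ on $[\tau,\infty[$, of mass $\psi(R)^2=1$. Since $\varphi_{0,s}(r)=(R/r)e^{-s(r-R)}$, this is \eqref{mix}.

Consider the probability measure $\psi(r)^{-2}e^{-2s(r-R)}d\mu(s)$. Its mean is $-\psi'/\psi$, which lies in $[l/r,l/r+\tau]$ by \eqref{logder}. Since $\psi''=(\tau^2+l(l+1)/r^2)\psi$, its variance is
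\[
\frac12\Big(\frac{\psi''}\psi-\frac{\psi'^2}{\psi^2}\Big)\le\frac12\Big(\tau^2+\frac l{r^2}\Big).
\]
For $R\le r\le R_1$, the interval $\Lambda$ contains all points within $l/(2R_1)$ of the mean. By Chebyshev's inequality its complement has measure at most $2R_1^2(\theta^2+l^{-1}R^{-2})$. This is at most $1/2$ for large $l$.
\end{proof}

By \eqref{add}, \eqref{RQ} and \eqref{mix}, the terms linear in $m$ cancel in the following combination:
\begin{equation}\label{key}
\int\frac{S_0(s)}{s^2}\,d\mu(s)-\frac{S_l(\tau)}{\tau^2}
=\int Q_s(m\varphi_{0,s})\,d\mu(s)-\big\langle Q_\tau(m\varphi_{l,\tau}Y_{l,j})\big\rangle.
\end{equation}
We compare both terms on the right with a single quantity. Let $h\in H^1(\R^3)$ solve $h-\kappa^{-2}\triangle h=m$, and put
\[
q=h^2+\kappa^{-2}|\nabla h|^2,\qquad\bar r(x)=\min\{\max\{|x|,R\},R_1\},\qquad
E=\int\varphi_{l,\tau}(\bar r)^2q\,dx.
\]
Note that $\bar r=|x|$ on $K$.

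\subsection{An estimate of the monopole term from below}

We prove that
\begin{equation}\label{low}
\int Q_s(m\varphi_{0,s})\,d\mu(s)\ge C_1E,\qquad C_1>0.
\end{equation}
The argument is a weighted estimate of Agmon type. Let $s\in\Lambda$ and $\omega=\varphi_{0,s}(\bar r)$. Then $|\nabla\omega|\le(s+1/R)\omega\le\kappa\omega/2$. For $\phi=\omega h$ we therefore have
\[
\int m\omega\phi\,dx=\int\omega^2q\,dx+2\kappa^{-2}\int\omega h\nabla\omega\cdot\nabla h\,dx\ge\frac12\int\omega^2q\,dx
\]
and
\[
\int(\phi^2+\kappa^{-2}|\nabla\phi|^2)dx\le2\int\omega^2q\,dx.
\]
Thus $[m\omega]_\kappa^2\ge\frac18\int\omega^2q\,dx$. On $\Lambda$ we have $C^{-1}\le s/\kappa\le1$, so \eqref{comp} gives
\[
Q_s(m\varphi_{0,s})\ge C^{-1}\int\varphi_{0,s}(\bar r)^2q\,dx.
\]
Integrating over $\Lambda$ and using \eqref{conc}, we obtain \eqref{low}.

\subsection{An estimate of the multipole term from above}

We prove that
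\begin{equation}\label{up}
\big\langle Q_\tau(m\varphi_{l,\tau}Y_{l,j})\big\rangle\le C_2\theta^{1/2}E.
\end{equation}

\begin{lemma}\label{L3}
Let $g\in L^2(\R^3)$ vanish for $|x|>2R_1$, and let $l\ge2$. Then, for $i=1,2,3$,
\[
\big\langle[gY_{l,j}]_\tau^2\big\rangle+\big\langle[\,g\,l^{-1}|x|\,\partial_iY_{l,j}]_\tau^2\big\rangle\le C(\tau/l)^{1/2}\|g\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
For $n\ge1$, \eqref{add} gives
\[
\frac1{2n+1}\sum_j[gY_{n,j}]_\tau^2=\iint\tau^2\Phi_\tau(x-y)P_n(\hat x\cdot\hat y)g(x)g(y)\,dx\,dy.
\]
Bernstein's inequality \cite[Theorem 7.3.3]{S} implies $|P_n(\cos\vartheta)|\le(n\sin\vartheta)^{-1/2}$. If $\vartheta$ is the angle between $x$ and $y$, then $\sin\vartheta=|z_\perp|/|y|$, where $z_\perp$ is the component of $z=y-x$ orthogonal to $x$. By scaling,
\[
\int\tau^2\Phi_\tau(z)|z_\perp|^{-1/2}dz=C\tau^{1/2}.
\]
Schur's test therefore yields
\begin{equation}\label{HS}
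\frac1{2n+1}\sum_j[gY_{n,j}]_\tau^2\le C(\tau/n)^{1/2}\|g\|_{L^2}^2.
\end{equation}
With $n=l$ this bounds the first term.

The sum in \eqref{HS} is the squared Hilbert--Schmidt norm of the map $Y\mapsto gY$ from the space $\mathcal H_n$ of spherical harmonics of degree $n$ to $(H^{-1},[\,\cdot\,]_\tau)$. The map $Y\mapsto l^{-1}|x|\partial_iY$ sends $\mathcal H_l$ into $\mathcal H_{l-1}\oplus\mathcal H_{l+1}$, with norm at most $\sqrt{l(l+1)}/l\le\sqrt2$. So the bound for the second term follows from \eqref{HS} with $n=l\pm1$.
\end{proof}

Fix $\chi\in C_0^\infty(\{R/2<|x|<2R_1\})$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Put $\omega=\chi\varphi_{l,\tau}(\bar r)$. By \eqref{logder}, $|\nabla\omega|\le C\kappa\varphi_{l,\tau}(\bar r)$. From $m=h-\kappa^{-2}\triangle h$ we get
\[
m\varphi_{l,\tau}Y_{l,j}=-\kappa^{-2}\nabla\cdot(\omega Y_{l,j}\nabla h)+g_0Y_{l,j}+\sum_{i=1}^3g_i\,l^{-1}|x|\,\partial_iY_{l,j},
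\]
where
\[
g_0=\omega h+\kappa^{-2}\nabla\omega\cdot\nabla h,\qquad g_i=l\kappa^{-2}|x|^{-1}\omega\,\partial_ih.
\]
We have $\|g_i\|_{L^2}^2\le CE$ for $0\le i\le3$. Also $[\nabla\cdot F]_\tau\le\tau\|F\|_{L^2}$ for any vector field $F$, so
\[
\big\langle[\kappa^{-2}\nabla\cdot(\omega Y_{l,j}\nabla h)]_\tau^2\big\rangle\le\tau^2\kappa^{-2}E\le\theta^2E.
\]
Lemma \ref{L3} bounds the mean squares of the other four terms by $C\theta^{1/2}E$. With \eqref{comp}, this proves \eqref{up}.

\subsection{Proof of Theorem 1.2}

Fix $\theta$ so small that $C_2\theta^{1/2}\le C_1/2$. The right-hand side of \eqref{key} is then at least $C_1E/2$. We estimate the left-hand side by Lemma \ref{L1}. Since $\mu$ is a probability measure on $[\theta l,\infty[$, we find
\begin{equation}\label{Esmall}
E=O(l^9e^{-\delta\theta l})\qquad(l\to\infty).
\end{equation}

Let $\varepsilon>0$. The support of $m$ meets the ball $\{|x|<R+\varepsilon\}$, so there is a test function $\zeta$ in that ball with $\int m\zeta\,dx=1$. It does not depend on $l$. Since $\kappa\ge1$,
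\[
1=\Big(\int(h\zeta+\kappa^{-2}\nabla h\cdot\nabla\zeta)dx\Big)^2\le\|\zeta\|_{H^1}^2\int_{|x|<R+\varepsilon}q\,dx.
\]
On the same ball $\varphi_{l,\tau}(\bar r)^2\ge e^{-\varepsilon\kappa}$, by \eqref{logder}. Hence
\[
E\ge\|\zeta\|_{H^1}^{-2}\,e^{-2\varepsilon(1+3/R)l}.
\]
For small $\varepsilon$ this contradicts \eqref{Esmall}. Proposition \ref{P2} in case (R), and with it Theorem \ref{T2}, is proved.

\subsection{Proof of Theorem 1.3}

We use \eqref{equiv}.

(i) The function $F_{f+\lambda\chi_B}$ is a quadratic polynomial in $\lambda$ with leading coefficient $F_{\chi_B}$. If its arrival time exceeded $2\dist(K,B)$ for three values of $\lambda$, then so would that of $F_{\chi_B}$, which is a linear combination of these three functions. The center would then lie in $\E$.

(ii) Let $t>2\dist(K,B)$ be rational. Since $\E$ has no interior, there is a ball $B'\subset B$ with center outside $\E$ and $2\dist(K,B')<t$. By (b) there is a real $\psi_t\in C_0^\infty(]-\infty,t[)$ such that the quadratic form $f\mapsto\check F_f(\psi_t)$ does not vanish at $\chi_{B'}$. This form is continuous on $L^2(B)$ by \eqref{bound}. If the distance formula fails for $(B,f)$, then $\sigma(F_f)>t$ for one such $t$, and so $\check F_f(\psi_t)=0$. Finally, the zero set of a nonzero continuous quadratic form is closed and nowhere dense.

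\section{Examples and open problems}

The first three subsections prove the three parts of Theorem \ref{T4}.

\subsection{A boundary that absorbs one spherical wave}

Let $D$ be a ball and $p\notin\overline D$. Put
\[
\gamma(x)=\max\Big\{\frac{(p-x)\cdot\nu(x)}{|p-x|},\,0\Big\},\qquad\beta(x)=\frac{\gamma(x)}{|p-x|}.
\]
Then $\gamma<1$ except at the point nearest to $p$. For $v=\Phi_\tau(\cdot-p)$ we have $\partial_\nu v-cv=0$ wherever $\gamma>0$. The rest of $\partial D$ is at a distance $R'>d(p)$ from $p$. Hence $\|\ell_v\|=O(\tau e^{-\tau R'})$ and $\ell_v(v)=O(\tau e^{-2\tau R'})$. By \eqref{form}, $\sigma(J(p,\cdot))\ge2R'$, so $p\in\E$.

\subsection{A disc of exceptional centers}

We construct two layered media, on opposite sides of the plane $x_3=0$, whose echoes cancel on that plane for a short time.

Let $\delta>0$ be small, and let $X$ be the closed ball of radius $2$ in real $L^\infty(0,\delta)$. Extend $a\in X$ by zero and put
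\[
n(\xi)=\exp\Big(2\int_0^\xi a\Big),\qquad y(\xi)=\int_0^\xi\frac1n,\qquad\alpha_a(y(\xi))=n(\xi)^2\qquad(\xi\in\R).
\]
Given $a_\pm\in X$, let $\alpha(x)=\alpha_{a_\pm}(\pm x_3-1)$ for $\pm x_3\ge0$. Thus $\alpha=1$ for $|x_3|\le1$. We shall cut off this medium at the end.

For $s\ge1$ and $\tau>0$, let $z(y)$ be the positive solution of $z''=\tau^2(s^2-1+\alpha_a)z$ that decays at $+\infty$. For $y<0$ it is a multiple of $e^{-\tau sy}+\rho_ae^{\tau sy}$. Here $|\rho_a|<1$, because $z>0>z'$. Put $r_\pm=e^{-2\tau s}\rho_{a_\pm}$. The function $J(p,\tau)$ is the regular part on the diagonal of the Green function of $-\triangle+\tau^2\alpha$. For $p_3=0$, the Fourier transform in $(x_1,x_2)$ gives
\begin{equation}\label{layer}
\begin{aligned}
J(p,\tau)&=\frac\tau{4\pi}\int_1^\infty\Big(\frac{(1+r_+)(1+r_-)}{1-r_+r_-}-1\Big)ds\\
&=\frac\tau{4\pi}\int_1^\infty e^{-2\tau s}(\rho_{a_+}+\rho_{a_-})\,ds+O(e^{-4\tau}).
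\end{aligned}
\end{equation}

Put $b=(1+(s^2-1)/n^2)^{1/2}\ge1$. The function $\varrho=(\tau nbz+z')/(\tau nbz-z')$ satisfies
\[
\frac{d\varrho}{d\xi}=2\tau b\varrho+\frac a{b^2}(1-\varrho^2),\qquad\varrho|_{\xi=\delta}=0,\qquad\varrho|_{\xi=0}=\rho_a.
\]
This leads to Bremmer's series of multiple reflections \cite{Br}:
\begin{equation}\label{Brem}
\rho_a=\sum_{k\text{ odd}}(-1)^{(k+1)/2}\int_{\Gamma_k}e^{-2\tau L(s,\xi)}\prod_{i=1}^k\frac{a(\xi_i)}{b(\xi_i)^2}\,d\xi,
\end{equation}
where $\Gamma_k=\{\xi\in\,]0,\delta[^k:\ \xi_1>\xi_2<\xi_3>\dots<\xi_k\}$ and
\[
L(s,\xi)=\int_0^{\xi_1}b+\int_{\xi_2}^{\xi_3}b+\dots+\int_{\xi_{k-1}}^{\xi_k}b.
\]
The $k$th term is at most $(2\delta)^k$ in modulus. To verify \eqref{Brem}, replace the endpoint $0$ by a variable one, and split each $\xi\in\Gamma_k$, $k\ge3$, at its smallest coordinate. This shows that the series solves
\[
\varrho(\xi_0)=-\int_{\xi_0}^\delta\exp\Big(-2\tau\int_{\xi_0}^{\xi}b\Big)\frac a{b^2}(1-\varrho^2)\,d\xi,
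\]
which is the integral form of the equation for $\varrho$.

The total length $L_0(\xi)=L(1,\xi)=\xi_1-\xi_2+\dots+\xi_k$ does not depend on $a$. Substitute $t=s-1+L(s,\xi)$ for $s$, noting that $\partial t/\partial s\ge1$. We obtain
\begin{equation}\label{Ga}
\int_1^\infty e^{-2\tau s}\rho_a\,ds=e^{-2\tau}\int_0^\infty e^{-2\tau t}G_a(t)\,dt,
\end{equation}
where
\[
G_a(t)=\sum_{k\text{ odd}}(-1)^{(k+1)/2}\int_{\Gamma_k\cap\{L_0<t\}}W_k(\xi,t)\prod_ia(\xi_i)\,d\xi,\qquad
W_k=\frac{\prod_ib(\xi_i)^{-2}}{1+\partial_sL}.
\]
Since $0<W_k\le1$, the function $G_a$ is bounded. Also $G_a(0)=0$.

If $L_0(\xi)\le t\le\delta$, then $1\le s\le1+\delta$. In this range $b$, $L$ and their first two $s$-derivatives are bounded and Lipschitz in $(s,a)$, with absolute constants. So $s$ is Lipschitz in $a$ for fixed $(\xi,t)$. It follows that $W_k$ and $\partial_tW_k$ are bounded by $C^k$ and are Lipschitz in $a\in X$ with constant $C^k$.

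Now differentiate $G_a$ on $]0,\delta[$, using $L_0$ in place of $\xi_1$ as a variable of integration. The boundary term for $k=1$ is $-a(t)/(1+\int_0^tn^{-2})$. The boundary terms for $k\ge3$ are integrals over sets of measure at most $\delta^{k-1}$. The terms containing $\partial_tW_k$ are integrals over sets of measure at most $\delta^k$. Thus $G_a$ is Lipschitz on $[0,\delta]$ and
\[
-G_a'=a+\mathcal N(a),
\]
where $\mathcal N:X\to L^\infty(0,\delta)$ has supremum and Lipschitz constant $O(\delta)$.

Take $a_-=1$, and let $a_+\in X$ be the fixed point of the contraction $a\mapsto-1-\mathcal N(1)-\mathcal N(a)$. Then $G_{a_+}+G_{a_-}=0$ on $[0,\delta]$. By \eqref{layer} and \eqref{Ga}, $J(p,\tau)=O(e^{-2\tau(1+\delta)})$ whenever $p_3=0$.

Let $p_3=0$ and $|p|<1$. Let $B$ have center $p$ and radius $1/2$, and take $f=\chi_B$ and $T=4$. The proof of the first formula of Proposition \ref{P1} applies to the layered medium and gives
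\[
I_B(\tau)=M_f(\tau)^2J(p,\tau)+O(\tau^2e^{-4\tau})=O(e^{-\tau(1+2\delta)}).
\]
Finally, replace $\alpha$ by $1$ for $|x|>10$. The propagation speed is at most $2$, so the wave is unchanged up to time $4$, and so is $I_B$. Since $2\dist(K,B)=1$, the distance formula fails. Hence $\E\supset\{p_3=0,\ |p|<1\}$.

\subsection{Indicator functions with infinitely many zeros}

For real $v$ and $\tau$ we use two pairs of inequalities due to Ikehata \cite{I2,I3,I4}. In case (D), if $\beta=0$ and $\gamma$ has a positive lower bound, then
\begin{equation}\label{twoD}
E_D-\tau\int_{\partial D}\gamma v^2dS\le\RR_\tau(v,v)\le-E_D+\frac1\tau\int_{\partial D}\frac{|\partial_\nu v|^2}\gamma dS,
\end{equation}
where $E_D=\int_D(|\nabla v|^2+\tau^2v^2)dx$. In case (R),
\begin{equation}\label{twoR}
\tau^2\int(1-\alpha)v^2dx\le\RR_\tau(v,v)\le\tau^2\int(\alpha^{-1}-1)v^2dx.
\end{equation}
Both follow from \eqref{form}. Indeed $A_\tau(Z_v,Z_v)=\ell_v(Z_v)$ is nonnegative, and by the Schwarz inequality it is at most $\int_{\partial D}c^{-1}|\partial_\nu v-cv|^2dS$ in case (D) and at most $\tau^2\int\alpha^{-1}m^2v^2dx$ in case (R).

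Let $D=\,]0,1[^3$ and $p\in\,]-2,-1[^3$. On $\overline D$ we have $|x|/4\le|x-p|-|p|\le|x|$. Put $h_j=2^{-j^2}$ and $\tau_j=(h_jh_{j+1})^{-1/2}$, so that $\tau_jh_j\to\infty$ and $\tau_jh_{j+1}\to0$. For a constant $M>1$, let $\omega=M^{(-1)^j}$ on the shell $h_{j+1}<|x|\le h_j$, $j\ge0$, and let $\omega=1$ elsewhere. In case (D) take $\gamma=\omega$ and $\beta=0$. In case (R) take $\alpha=\omega$ in $D$ and $\alpha=1$ outside. In both cases $d(p)=|p|$.

Let $v=e^{\tau|p|}\Phi_\tau(\cdot-p)$ with $\tau\ge1$. By scaling, each of
\[
\tau^3\int_Dv^2dx,\qquad\tau^2\int_{\partial D}v^2dS,\qquad\int_{\partial D}|\nabla v|^2dS
\]
lies between two positive absolute constants. For $\tau=\tau_j$, the contribution from outside the $j$th shell tends to zero as $j\to\infty$. If $M$ is fixed large enough, \eqref{twoD} and \eqref{twoR} therefore give
\[
\liminf_{j\to\infty}\,(-1)^{j+1}\tau_je^{2\tau_j|p|}J(p,\tau_j)>0.
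\]
For $f=\chi_B$ we have $M_f(\tau)\sim2\pi\eta\tau^{-2}e^{\tau\eta}$. By Proposition \ref{P1} and \eqref{times}, both $I_B(\tau_j)$ and $I_\Omega(\tau_j)$ have the sign $(-1)^{j+1}$ for large $j$. Being continuous, the indicator functions have arbitrarily large zeros. This completes the proof of Theorem \ref{T4}.

\subsection{Some open problems}

\noindent$\bullet$ The bound $2$ for the dimension of $\E$ is attained in case (R). In case (D) we have shown only that $\E$ can be nonempty. What is its largest possible dimension there?

\medskip
\noindent$\bullet$ Fix a non-radial $f$ with a positive lower bound on $B$. Does the distance formula hold for almost every translate of $(B,f)$? Theorem \ref{T3} does not decide this.

\medskip
\noindent$\bullet$ Do Theorems \ref{T1} and \ref{T2} extend to the Maxwell system and to elastic waves?

\end{document}
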